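\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand\I{\mathrm{I}}
\newcommand\II{\mathrm{II}}
\newcommand\Mm{M_{\mathrm{mr}}}
\newcommand\Pm{P_{\mathrm{mr}}}
\newcommand\LT{{}^LT}
\newcommand\ilog{\operatorname{ilog}}
\newcommand\CI{\mathcal{C}^{\infty}}
\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\Lap{\varDelta}
\newcommand\pa{\partial}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[Smoothness of fiber metrics]
{Smoothness of the canonical fiber metrics for a Lefschetz fibration}
\author{Claude}
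\date{Autonomous unpublished manuscript}

\begin{abstract}
Melrose and Zhu proved that the hyperbolic metrics on the fibers of a
Lefschetz fibration are log-smooth on a logarithmic resolution of the total
space. We give a short proof, in which the degeneration is handled by the
implicit function theorem on a fixed compact part of the singular fiber. It
shows that the metrics are actually smooth on the resolution, so their
expansions contain no logarithmic terms.
\end{abstract}

\maketitle

\section*{Introduction}

A Lefschetz fibration presents a 4-manifold as a family of Riemann surfaces,
finitely many of which have a node. In genus greater than one the fibers have
canonical hyperbolic metrics, and on approach to a singular fiber a closed
geodesic shrinks away and leaves two cusps. Melrose and Zhu \cite{MZ}
described this degeneration to all orders. Here their theorem is proved by an
elementary argument, which also gives a stronger conclusion.

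The setting is that of \cite{MZ}. Let $M$ be a compact connected
almost-complex 4-manifold and
\[
\psi:M\longrightarrow Z
\]
a pseudo-holomorphic map onto a Riemann surface, with finitely many critical
points and at most one in each fiber. Near each critical point and its image
there are coordinates $(z,w)$ and $t$, holomorphic for the given structures,
in which $\psi$ is the plumbing map $t=zw$. No integrability is assumed
elsewhere. The regular fibers have genus greater than one and, as in
\cite{MZ}, each singular fiber with its node removed carries a complete
conformal metric of curvature $-1$; that is, the fibers are stable.

We recall the resolution $\Mm$ introduced in \cite{MZ}. First the singular
fibers are blown up in the real sense. Next each local boundary defining
function $\tau$ is replaced, as a coordinate, by
\[
\ilog\tau=1/\log(1/\tau).
\]
The choice of $\tau$ does not matter, since
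$\ilog(e^{\varphi}\tau)=\ilog\tau/(1-\varphi\ilog\tau)$. Last, the corner
$s_z=s_w=0$ above each node is blown up, where $s_z=\ilog|z|$ and
$s_w=\ilog|w|$. The boundary of $\Mm$ consists of the lift $B_{\I}$ of the
singular fibers and the face $B_{\II}$ created in the last step. Let
$\rho_{\II}$ be a defining function for $B_{\II}$, equal to
$(s_z^2+s_w^2)^{1/2}$ near it. The tangent bundle of the fibers extends to a
complex line bundle $\LT\Mm$. Its smooth sections are the vector fields
$\rho_{\II}^{-1}W$, where $W$ is smooth, is tangent to the boundary and to
the fibers, and satisfies
\begin{equation}\label{cusp}
W\rho_{\II}\in\rho_{\II}^2\,\CI(\Mm).
\end{equation}

\begin{theorem*}
The metrics of curvature $-1$ on the fibers of $\psi$ extend to a smooth
Hermitian metric on $\LT\Mm$.
\end{theorem*}

Any other negative constant curvature is obtained by scaling. The theorem of
\cite{MZ} states that the extension is continuous and is a log-smooth
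multiple of a smooth Hermitian metric. This means that the conformal factor
is conormal and has at each boundary hypersurface an expansion in the terms
$\tau^j(\log\tau)^l$, $0\le l\le j$, with log-smooth coefficients, $\tau$
being a defining function on $\Mm$. By Taylor's formula a smooth function has
such expansions, with only $l=0$ present. The Theorem therefore contains the
result of \cite{MZ}.

The proof in \cite{MZ} grafts the explicit hyperbolic metric $g_P$ of the
plumbing model into the fibers and corrects it by a conformal factor. This
requires uniform bounds on $(\Lap+2)^{-1}$ in weighted b-Sobolev spaces, a
formal solution constructed alternately at $B_{\I}$ and $B_{\II}$ with
control of the powers of the logarithms, and the removal of a rapidly
vanishing error. We avoid all three steps by solving no equation on the
degenerating neck. The pull-back of $g_P$ under a change of the plumbing
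coordinates still has curvature $-1$, and such changes are given by an
explicit formula in two holomorphic functions $\alpha(z)$ and $\beta(w)$. We
take these two functions as unknowns, together with the conformal factor on a
fixed compact surface $K$ complementary to the neck. Seen from $K$, the
metric on the neck depends smoothly on $t$ and $s=\ilog|t|$, treated as
\emph{independent} parameters. The problem is then a regular perturbation of
the one at $s=t=0$. Its linearization there is invertible because the
variations of $\alpha$ and $\beta$ give exactly the decaying solutions of
$(\Lap+2)u=0$ on the two cusps.

The model and its coordinate changes are described in \S\ref{Model}, and the
fibers are decomposed in \S\ref{Global}. The linearized equation is solved in
\S\ref{Linear} and the Theorem is proved in \S\ref{Curvature}. Apart from
uniformization and Ehresmann's theorem, we use only basic properties of
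Sobolev spaces, interior elliptic regularity, the maximum principle and the
implicit function theorem.

The grafting construction is due to Wolpert \cite{Wolpert}, and Obitsu and
Wolpert \cite{OW} expressed the first correction to it by Eisenstein series.
Wolf \cite{Wolf} expanded the metrics in the length of the short geodesic,
comparing the fibers by harmonic maps. The method of \cite{MZ} was extended to
the Deligne--Mumford compactification, which we do not treat, in \cite{MZ2};
for applications to the Weil--Petersson metric see that paper and \cite{MS}.
Wolf and Wolpert \cite{WW} had asserted an analyticity property of the length
which excludes logarithms, but an error in their argument is reported in the
introduction of \cite{MZ2}. Nothing from \cite{WW} is used here. Two devices
are borrowed from the theory of surfaces of constant mean curvature. Matching
infinite-dimensional families of exact solutions on the pieces of a surface
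is the method of Mazzeo and Pacard \cite{MP}. Applying the implicit function
theorem at a nodal surface, with $t$ and a non-smooth function of $t$ as
independent variables, is a technique of Traizet \cite{Traizet}.

\section{The plumbing model and its coordinate changes}\label{Model}

Let $P=\{(z,w)\in\bbC^2;\ |z|<1,\ |w|<1\}$, fibered by $t=zw$, and write
\[
z=e^{-x+i\theta_z},\quad w=e^{-y+i\theta_w},\quad
s_z=\frac1x,\quad s_w=\frac1y,\quad s_t=\ilog|t|=\frac1{x+y}.
\]
The first two steps of the resolution make $s_z,s_w\ge0$ and the two angles
into coordinates. The third introduces $\rho=s_z+s_w$ and $\sigma=s_w/\rho$,
so
\begin{gather*}
\Pm=[0,\infty)_\rho\times[0,1]_\sigma\times\bbS_{\theta_z}\times\bbS_{\theta_w},\\
s_z=\rho(1-\sigma),\qquad s_w=\rho\sigma,\qquad s_t=\rho\sigma(1-\sigma).
\end{gather*}
In particular $z$, $w$, $t$ and $s_t$ are smooth on $\Pm$, and $\rho$ is a
smooth positive multiple of $\rho_{\II}$.

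The smooth vector fields tangent to the boundary and to the fibers are
spanned by
\[
T=\rho^{-1}(\pa_x-\pa_y)=\sigma(1-\sigma)\pa_\sigma+(2\sigma-1)\rho\pa_\rho,
\qquad \Theta=\pa_{\theta_z}-\pa_{\theta_w}.
\]
Now $T\rho_{\II}/\rho_{\II}=(\sigma^3-(1-\sigma)^3)/(\sigma^2+(1-\sigma)^2)$
vanishes only at $\sigma=\frac12$. So \eqref{cusp} says that the coefficient
of $T$ vanishes at $\rho=0$, and $T$, $\rho^{-1}\Theta$ is a frame for
$\LT\Pm$. This frame is orthonormal for the fiber metric
\begin{equation}\label{ref}
\rho^2|dz/z|^2=\rho^2(dx^2+d\theta_z^2).
\end{equation}
Hence the smooth Hermitian metrics on $\LT\Pm$ are the smooth positive
multiples of \eqref{ref}. Note also that the holomorphic vector field
$V=z\pa_z-w\pa_w=-\frac12(\rho T+i\Theta)$ along the fibers is smooth on
$\Pm$.

For $s\in\bbR$ consider, on the region $x>0$, $|s|x<1$ of the $z$-plane, the
metric
\begin{equation}\label{gamma}
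\gamma_s=\Big(\frac{\pi s}{\sin\pi sx}\Big)^2\Big|\frac{dz}z\Big|^2,
\qquad \gamma_0=\frac1{x^2}\Big|\frac{dz}z\Big|^2.
\end{equation}
It has the form $e^{2\omega(x)}(dx^2+d\theta_z^2)$ with
$\omega''=e^{2\omega}$, so its curvature is $-1$. The \emph{plumbing metric}
$g_P$ is $\gamma_{s_t}$ on the fiber above $t\ne0$. Since $s_tx=\sigma$,
\begin{equation}\label{gP}
g_P=\Big(\frac{\pi\sigma(1-\sigma)}{\sin\pi\sigma}\Big)^2
\rho^2\Big|\frac{dz}z\Big|^2.
\end{equation}
Thus $g_P$ is symmetric in $z$ and $w$ and is, as observed in \cite{MZ}, a
smooth Hermitian metric on $\LT\Pm$.

\begin{lemma}\label{lift}
Let $G_1$ and $G_2$ be smooth complex functions on an open set
$\Omega\subset\Pm$ such that, on each fiber with $t\ne0$, $G_1$ is
holomorphic and $G_1+G_2$ is constant. Put $\tilde z=ze^{G_1}$,
$\tilde w=we^{G_2}$, and suppose that
\begin{equation}\label{small}
|\tilde z|<1,\qquad |\tilde w|<1,\qquad |VG_1|<1
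\end{equation}
on $\Omega$. Then $\Phi=(\tilde z,\tilde w)$ lifts to a smooth map
$\Omega\longrightarrow\Pm$, and fiberwise pull-back by $\Phi$ takes smooth
Hermitian metrics on $\LT\Pm$ to smooth Hermitian metrics over $\Omega$.
\end{lemma}

\begin{proof}
The smooth function $\kappa_1=1-s_z\Re G_1$ is positive: it equals $1$ where
$s_z=0$ and $s_z\log(1/|\tilde z|)$ elsewhere. Likewise
$\kappa_2=1-s_w\Re G_2>0$. We have $\ilog|\tilde z|=s_z/\kappa_1$ and
$\ilog|\tilde w|=s_w/\kappa_2$, so the image point has the smooth coordinates
\[
\tilde\rho=\kappa\rho,\quad \tilde\sigma=\frac{\sigma}{\kappa\kappa_2},\quad
\theta_z+\Im G_1,\quad\theta_w+\Im G_2,\qquad\text{where }
\kappa=\frac{1-\sigma}{\kappa_1}+\frac{\sigma}{\kappa_2}>0.
\]
The map $\Phi$ sends fibers holomorphically into fibers, with
$d\tilde z/\tilde z=(1+VG_1)\,dz/z$. So pull-back multiplies \eqref{ref} by
the smooth positive function $\kappa^2|1+VG_1|^2$.
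\end{proof}

We need only the following maps of this type. Given holomorphic functions
$\alpha(z)$ and $\beta(w)$ near $0$, with $\alpha(0)$ and $\beta(0)$ real,
define $\Phi_{\alpha,\beta}=(\tilde z,\tilde w)$ by
\begin{equation}\label{Phi}
G_1=\alpha(z)-\beta(w)+\beta(0),\qquad G_2=\beta(w)-\alpha(z)+\alpha(0).
\end{equation}
On the two axes $\Phi_{\alpha,\beta}$ reduces to $z\mapsto ze^{\alpha(z)}$
and $w\mapsto we^{\beta(w)}$, and
\begin{equation}\label{Phi2}
\tilde z\tilde w=e^ct,\qquad c=\alpha(0)+\beta(0),\qquad
VG_1=z\alpha'(z)+w\beta'(w).
\end{equation}

\section{Global decomposition}\label{Global}

Let $R(h)$ be the curvature and $\Lap_h\ge0$ the Laplacian of a metric $h$ on
a surface. Then $e^{2f}h$ has curvature $-1$ exactly when
\begin{equation}\label{curv}
\Lap_hf+R(h)+e^{2f}=0.
\end{equation}
If the surface is closed and $R(h)=-1$, a $\cC^2$ solution has $f\le0$ at its
maximum and $f\ge0$ at its minimum, so it vanishes. Any $\cC^2$ conformal
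metric of curvature $-1$ on a regular fiber is therefore the canonical one.
Moreover the linearization of \eqref{curv} at such a metric is the
isomorphism $\Lap_h+2:H^k\longrightarrow H^{k-2}$. The implicit function
theorem, for each $k\ge4$, then gives the familiar fact that the canonical
metrics are smooth away from the singular fibers.

So fix a singular fiber. Let $\Sigma$ be the complement of its node, which
may be disconnected, and let $g_0$ be the complete hyperbolic metric on
$\Sigma$. By uniformization, each of the two punctures has a holomorphic
coordinate in which $g_0$ is the cusp metric $\gamma_0$ (see for instance
\cite[\S2]{OW}). After rotation these coordinates are $ze^{\alpha(z)}$ and
$we^{\beta(w)}$ with $\alpha(0)$ and $\beta(0)$ real. Near the node we replace
$(z,w)$ by $\Phi_{\alpha,\beta}(z,w)$, and we replace $t$ by $e^ct$.
Lemma~\ref{lift} applies near the node to this biholomorphism and to its
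inverse, so the assertion of the Theorem is unaffected. We may thus assume,
for some $r\in(0,1)$, that the chart contains the bidisc $|z|,|w|\le r$ and
that
\begin{equation}\label{normal}
g_0=x^{-2}|dz/z|^2\text{ on }0<|z|\le r,\qquad
g_0=y^{-2}|dw/w|^2\text{ on }0<|w|\le r.
\end{equation}
We call these two parts of $\Sigma$ the \emph{cusps}. A normalization of this
kind also appears in \cite[\S1]{MZ2}.

Let $D=\{|t|<\epsilon\}$, with $\epsilon<r^2/4$, be a coordinate disc
containing no other critical value. Then $\psi^{-1}(D)$ is the union of the
\emph{neck}, where $|z|,|w|\le r$, and the complement of
$\{|z|,|w|<r/2\}$. These two sets overlap in the disjoint regions
$r/2\le|z|\le r$ and $r/2\le|w|\le r$, which have the product coordinates
$(z,t)$ and $(w,t)$. On the second set $\psi$ is a proper submersion. Choose
a connection for it which is the product connection near the overlap.
Parallel transport along the rays of $D$ identifies the second set with
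$K\times D$, and the overlap with $C\times D$, where
\[
K=\Sigma\setminus\big(\{0<|z|<r/2\}\cup\{0<|w|<r/2\}\big),\qquad
C=C_z\cup C_w,
\]
$C_z=\{r/2\le|z|\le r\}$ and $C_w=\{r/2\le|w|\le r\}$. So $K$ is a compact
surface and $C$ is a collar of its boundary.

The complex structures of the fibers become a smooth family $J_t$ on $K$,
independent of $t$ on $C$. Set
\[
h_t=\tfrac12\big(g_0+g_0(J_t\,\cdot\,,J_t\,\cdot\,)\big).
\]
This is a smooth family of metrics on $K$, Hermitian for $J_t$. It equals
$g_0$ when $t=0$, and it equals $g_0$ on $C$ for every $t$.

\section{Solution of $(\Lap+2)u=q$ on the singular fiber}\label{Linear}

In this section $\Lap=\Lap_{g_0}$. Fix an integer $k\ge4$. Let $\cH$ be the
real Hilbert space of holomorphic functions
$\alpha=\sum_{n\ge0}\alpha_nz^n$ on $|z|<r$ with
\[
\alpha_0\in\bbR,\qquad
\|\alpha\|^2=\sum_{n\ge0}(1+n)^{2k+1}r^{2n}|\alpha_n|^2<\infty.
\]
This norm is equivalent to the $H^{k+1}$ norm on the disc, because the
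monomials are orthogonal and $\|\pa_z^jz^n\|_{L^2}^2$ is comparable to
$(1+n)^{2j-1}r^{2n}$ for $n\ge j$. For $\alpha\in\cH$ define, on $0<|z|<r$,
\begin{equation}\label{Lambda}
\Lambda\alpha=\Re\Big(z\alpha'+\frac{\alpha}x\Big)
=\Re\sum_{n\ge0}\alpha_n\Big(n+\frac1x\Big)e^{-nx}e^{in\theta_z}.
\end{equation}
Clearly $\Lambda$ is injective and $\Lambda\alpha\to0$ as $z\to0$.

\begin{lemma}\label{modes}
A real function $u$ on $0<|z|<r$ is of the form $\Lambda\alpha$, with
$\alpha\in\cH$, if and only if $(\Lap+2)u=0$, $u\in L^2(g_0)$ and
$u|_{C_z}\in H^k(C_z)$.
\end{lemma}

\begin{proof}
By \eqref{normal}, $\Lap=-x^2(\pa_x^2+\pa_{\theta_z}^2)$ and the area form is
$x^{-2}dx\,d\theta_z$. For the Fourier coefficients $u_n(x)$, $n\ge0$, the
equation reads
\[
u_n''=(n^2+2x^{-2})u_n.
\]
One solution is $(n+x^{-1})e^{-nx}$. So $\Lambda\alpha$ solves the equation.
It is in $H^k(C_z)$, and it is in $L^2(g_0)$ because it is bounded and the
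area is finite.

A second solution is $(n-x^{-1})e^{nx}$ if $n>0$ and $x^2$ if $n=0$, and
neither is square integrable for $x^{-2}dx$. Hence a function $u$ with the
three stated properties has a Fourier series of the form \eqref{Lambda}, with
$\alpha_0$ real. Its trace on $|z|=r$ lies in $H^{k-1/2}$, so
\[
\sum_{n\ge0}(1+n)^{2k-1}(n+\ilog r)^2r^{2n}|\alpha_n|^2<\infty,
\]
which says that $\alpha\in\cH$.
\end{proof}

Write $\Lambda(\alpha,\beta)$ for the function on the two cusps which is
$\Lambda\alpha$ on the first and $\Lambda\beta$, formed with $w$ and $y$, on
the second. By restriction, $\Lambda:\cH^2\longrightarrow H^k(C)$ is bounded.
Fix a bounded linear extension operator $E:H^k(C)\longrightarrow H^k(K)$,
and let $H^j_C(K)$ be the closed subspace of $H^j(K)$ consisting of the
functions which vanish on $C$. Here all functions are real.

\begin{proposition}\label{iso}
The following map is an isomorphism:
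\[
L:H^k_C(K)\times\cH^2\longrightarrow H^{k-2}_C(K),\qquad
L(v,\alpha,\beta)=(\Lap+2)\big(v+E\Lambda(\alpha,\beta)\big).
\]
\end{proposition}

\begin{proof}
The map is bounded, and its values vanish on $C$ by Lemma~\ref{modes}.

Suppose $L(v,\alpha,\beta)=0$. The function $v+E\Lambda(\alpha,\beta)$ on $K$
and the function $\Lambda(\alpha,\beta)$ on the cusps agree on $C$. Together
they form a solution of $(\Lap+2)u=0$ on $\Sigma$ which tends to zero at the
punctures. It can have neither a positive maximum nor a negative minimum, so
$u=0$. Thus $\alpha=\beta=0$, and then $v=0$.

Now let $q\in H^{k-2}_C(K)$, and extend it by zero to $\Sigma$. The Riesz
representation theorem, in the completion of $\CI_c(\Sigma)$ for the form
$\int(|du|^2+2u^2)\,dA_{g_0}$, gives $u\in L^2(g_0)$ with $(\Lap+2)u=q$. By
interior regularity $u\in H^k_{\mathrm{loc}}(\Sigma)$. Since $q$ vanishes on
the cusps, Lemma~\ref{modes} shows that $u=\Lambda(\alpha,\beta)$ there, with
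$\alpha,\beta\in\cH$. Then $v=u|_K-E\Lambda(\alpha,\beta)$ vanishes on $C$,
and $L(v,\alpha,\beta)=q$.
\end{proof}

\section{Smoothness for the curvature equation}\label{Curvature}

We first write down the restriction of $\Phi_{\alpha,\beta}^*g_P$ to the
collar, with $s_t$ replaced by a free parameter $s$. Let
$(s,t,\alpha,\beta)\in\bbR\times\bbC\times\cH^2$ be small, use the notation
of \eqref{Phi} and \eqref{Phi2}, and put
\[
\tilde s=\frac{s}{1-cs}.
\]
On $C_z$ set $w=t/z$ and pull back $\gamma_{\tilde s}$ by the holomorphic map
$z\mapsto\tilde z$. On $C_w$ set $z=t/w$ and pull back $\gamma_{\tilde s}$ by
$w\mapsto\tilde w$. Write the resulting metric on $C$ as $e^{2U}g_0$, where
$U=U(s,t,\alpha,\beta)$. By \eqref{gamma} and \eqref{normal}, on $C_z$,
\begin{equation}\label{U}
\begin{gathered}
U=\log\big|1+z\alpha'(z)+w\beta'(w)\big|
-\log\Big(1-\frac{\Re G_1}{x}\Big)+\log\frac{\xi}{\sin\xi},\\
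w=t/z,\qquad \xi=\pi\tilde s\,(x-\Re G_1).
\end{gathered}
\end{equation}
The formula on $C_w$ is obtained by exchanging $(z,x,\alpha,G_1)$ with
$(w,y,\beta,G_2)$.

\begin{lemma}\label{collar}
The map $U$ is real-analytic from a neighborhood of $0$ in
$\bbR\times\bbC\times\cH^2$ to $H^k(C)$, and has the following properties.
\begin{enumerate}
\item[(i)] The metric $e^{2U}g_0$ has curvature $-1$.
\item[(ii)] $U(0)=0$, and the differential of $U$ in $(\alpha,\beta)$ at $0$
is $\Lambda$.
\item[(iii)] If $t\ne0$ and $s=s_t$, then
$e^{2U}g_0=\Phi_{\alpha,\beta}^*g_P$ on $C\times\{t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g_P$ and the construction are symmetric in $z$ and $w$, it suffices to
work on $C_z$. The maps $\alpha\mapsto\alpha$ and $\alpha\mapsto z\alpha'$
are bounded from $\cH$ to $H^k(C_z;\bbC)$. The map
$\beta\mapsto\beta_nz^{-n}$ between these spaces has norm
$O((1+n)^k(2/r^2)^n)$. Therefore
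\[
\beta(w)=\sum_{n\ge0}t^n\beta_nz^{-n},\qquad
w\beta'(w)=\sum_{n\ge0}nt^n\beta_nz^{-n}
\]
are analytic in $(t,\beta)$ for $|t|<r^2/2$. It follows that
$z\alpha'+w\beta'$, $\Re G_1/x$ and $\xi$ are real-analytic functions of
$(s,t,\alpha,\beta)$ with values in the Banach algebra $H^k(C_z;\bbC)$, and
they vanish at $0$. Substituting them into the power series of
$\log(1+\zeta)$ and $\log(\zeta/\sin\zeta)$ shows that \eqref{U} is
real-analytic near $0$.

Property (i) holds because $e^{2U}g_0$ is the pull-back of
$\gamma_{\tilde s}$ by a local biholomorphism. At $s=t=0$ formula \eqref{U}
reduces to $\log|1+z\alpha'|-\log(1-\Re\alpha/x)$, which gives (ii). If
$s=s_t$ then $\tilde s=\ilog|e^ct|=\ilog|\tilde z\tilde w|$, which gives
(iii).
\end{proof}

\begin{proposition}\label{main}
There is a smooth map
\[
(s,t)\longmapsto(f,\alpha,\beta)\in H^k(K)\times\cH^2,
\]
defined near $0\in\bbR\times\bbC$ and vanishing at $0$, with the following
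property. For small $t\neq0$ and $s=s_t$, the canonical metric of
$\psi^{-1}(t)$ equals $e^{2f}h_t$ on $K$ and $\Phi_{\alpha,\beta}^*g_P$ on
the neck.
\end{proposition}

\begin{proof}
For $v\in H^k_C(K)$ and small $(s,t,\alpha,\beta)$ set
\[
f=v+EU(s,t,\alpha,\beta),\qquad
F(s,t;v,\alpha,\beta)=\Lap_{h_t}f+R(h_t)+e^{2f}.
\]
By Lemma~\ref{collar}, and since $H^k(K)$ is a Banach algebra, $F$ is a
smooth map into $H^{k-2}(K)$. On $C$ we have $e^{2f}h_t=e^{2U}g_0$, so by (i)
the values of $F$ lie in $H^{k-2}_C(K)$. By (ii), $F$ vanishes at the origin
and its differential there in $(v,\alpha,\beta)$ is the isomorphism $L$ of
Proposition~\ref{iso}. The implicit function theorem gives a solution
$(v,\alpha,\beta)$ of $F=0$ which is smooth in $(s,t)$ and vanishes at $0$.
The same is then true of $f$.

For small $(s,t)$ the functions $\alpha$ and $\beta$ are small in $\cC^1$ of
the closed disc, so \eqref{small} holds throughout $|z|,|w|\le r$. If
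$t\ne0$ and $s=s_t$, then $\Phi_{\alpha,\beta}$ is a local biholomorphism
from the neck of $\psi^{-1}(t)$ to a fiber of $P$. So
$\Phi_{\alpha,\beta}^*g_P$ is a conformal metric of curvature $-1$ on the
neck, and by (iii) it agrees with $e^{2f}h_t$ on the overlap $C$. As
$H^k(K)\subset\cC^2(K)$, the two form a $\cC^2$ conformal metric of curvature
$-1$ on the closed fiber, and this must be the canonical metric.
\end{proof}

\begin{proof}[Proof of the Theorem]
Put $s=s_t$ in Proposition~\ref{main}. By Cauchy's estimates,
$\alpha(s,t;z)$ and $\beta(s,t;w)$ are smooth in all variables for
$|z|,|w|<r$. Since $s_t$, $t$, $z$ and $w$ are smooth on $\Pm$, the functions
\eqref{Phi} are smooth on the part $\Omega$ of $\Pm$ where $|z|,|w|<r$ and
$|t|$ is small. They satisfy the hypotheses of Lemma~\ref{lift} there. By
that lemma and \eqref{gP}, the canonical metric $\Phi_{\alpha,\beta}^*g_P$
extends to a smooth Hermitian metric on $\LT\Mm$ over $\Omega$.

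The lift of $K\times D$ to $\Mm$ is
$K\times[0,\ilog\epsilon)_{s_t}\times\bbS_{\theta_t}$, and there $\LT\Mm$ is
the pull-back of $TK$. The function $t=e^{-1/s_t+i\theta_t}$ is smooth, so
$h_t$ is a smooth Hermitian metric. Since $H^k(K)\subset\cC^{k-2}(K)$, the
function $f(s_t,t;\cdot)$ is $\cC^{k-2}$ in all variables near $s_t=0$.

The interiors of these two regions, relative to $\Mm$, cover the boundary
above the singular fiber. So for every $k$ the canonical metrics extend to a
$\cC^{k-2}$ Hermitian metric on some neighborhood of $\pa\Mm$. They are
smooth in the interior of $\Mm$, by \S\ref{Global}. The extension is
therefore $\cC^{k-2}$ on all of $\Mm$ for every $k$, and hence smooth. It
restricts to $g_0$ on $B_{\I}$, because $f$, $\alpha$ and $\beta$ vanish at
$s=t=0$.
\end{proof}

\begin{remark*}
As a check, the first correction can be read off. In \eqref{U} the parameter
$s$ enters only through $\log(\xi/\sin\xi)=\xi^2/6+O(\xi^4)$. So at $t=0$ the
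solution $(v,\alpha,\beta)$ is $O(s^2)$, and $f=s^2f_2+O(s^3)$ with
$(\Lap+2)f_2=0$ on $K$. On $C_z$ the coefficient $f_2$ is $\pi^2x^2/6$ plus
an element of $\Lambda\cH$, and similarly on $C_w$; these formulas continue
it as a solution over the cusps. The sum $\cE$ of the Eisenstein series of
exponent $2$ for the two cusps solves the same equation, and equals
$(x/2\pi)^2+o(1)$ and $(y/2\pi)^2+o(1)$ at the respective punctures. By the
maximum principle $f_2=\frac{2\pi^4}3\cE$. Hence
$e^{2f}=1+\frac{4\pi^4}3s_t^2\,\cE+O(s_t^3)$ on $K$, in agreement with
\cite[Theorem~4]{OW}.
\end{remark*}

\end{document}
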